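# A Short Proof of the Linear Programming Guarantee for ProbeTop-$k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm with $k$ openings and time for $T$ interviews must decide whom to interview, in what order, and whom to hire. Epstein and Ma (2024) proved that a policy which fixes its interview order in advance and hires on the spot earns a fraction $1-e^{-k}k^k/k!$ of a linear programming upper bound on all policies. We give a short, self-contained proof of this theorem for the same policy. The applicants whom the linear program selects fractionally contribute a single Bernoulli variable to the analysis, so dependent rounding never has to be compared with independent rounding. The constant then comes from one telescoping sum, and no correlation gap theorem is invoked. The argument also yields the exact worst-case ratio to the linear program for every pair $(k,T)$.

## 1. Introduction

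Interviews reveal how good an applicant is, but they take time, and a firm can seldom interview everyone who applies. The best use of that time may be complicated. Each interview can affect who should be invited next, and it pays to postpone all offers until the end. A firm that prefers a fixed schedule and immediate decisions will want to know how much it gives up.

**The model: ProbeTop-$k$.** There are $n$ applicants with independent random values. The firm may observe at most $T$ of these values, and it hires at most $k$ of the applicants observed. Epstein and Ma (2024, Theorem 1) showed that rounding a linear program (LP) gives a fixed schedule with immediate decisions that loses at most a fraction
$$
\delta_k:=\frac{e^{-k}k^k}{k!}
$$
of the LP value. This theorem bounds the adaptivity gap of the problem and supplies the large-$k$ half of their approximation scheme. It is the subject of this note. We do not treat their Parallel and Simultaneous Offering models.

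### 1.1. Outline of Results

**A short proof.** We prove the theorem for the original algorithm, against the original LP, and for all $k$, $T$ and $n$ (Theorem 1, Section 4.4). The analysis rests on two observations.

First, the algorithm interviews at most one of the applicants whose LP variable is fractional. Together, these applicants therefore produce either zero or one acceptable candidate. It follows that the number of acceptable candidates in any initial part of the order is *exactly* a sum of independent Bernoulli variables.

Second, if such a sum has mean $\mu\le k$, its expected excess over $k$ is at most $\mu\,\mathbb P(\mathrm{Pois}(\mu)=k)$, which is at most $\mu\delta_k$. This estimate covers all $\mu\le k$ at once, so there is no worst case to locate and no limit to take.

Table 1 shows what these observations replace. The remaining steps (the LP bound, the structure of its extreme points, and a summation by parts) are shared with the earlier proof, and we prove them too.

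| Task | Epstein and Ma (2024), with the results they cite | This note |
|---|---|---|
| Handle the dependence caused by rounding | Compare with a hypothetical independent policy, in four cases, the last with three subcases | Group the fractional applicants into one term |
| Relate the reward to the LP | Round a second time (Gandhi et al. 2006) to write the LP value as an expected matroid rank, then apply a correlation gap | Compare hires with LP mass on each prefix |
| Obtain the constant | Equalize probabilities, prove monotonicity in the mean and in $n$, and evaluate a limit (Yan 2011) | Replace Bernoulli by Poisson variables and telescope |

*Table 1. The two proofs.*

**The exact ratio for each $T$.** Our Bernoulli sums have at most $T$ terms, whereas independent rounding can involve $T+1$ applicants. This gives a sharper guarantee, which is tight against the LP for every $k$ and $T$ (Proposition 1, Section 4.4). Theorem 1 does not depend on this refinement.

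## 2. Related Work

**Hiring and stochastic probing.** Purohit et al. (2019) studied sequential offers under a deadline, and Gupta and Nagarajan (2013) used LP relaxations for general probing constraints. The algorithm analyzed here, and the fact that an extreme point has at most two fractional interview variables, are due to Epstein and Ma (2024). The tutorial of Ma (2024, Section 3) presents their result for sequential offers and then transfers it to interviews. For $k=1$ and continuous distributions, Gallego and Segev (2022) obtain the factor $1-1/e$. They also start from an almost integral solution and order applicants by conditional expected value.

**Correlation gaps and posted prices.** Yan (2011) proved the factor $1-\delta_k$ for weighted rank functions of uniform matroids and applied it to sequential posted prices, where there is no time budget. Our summation by parts is the one he uses to pass from unweighted to weighted rank functions. With $n$ in place of $T$, the constant in Proposition 1 appears in his work and in that of Kashaev and Santiago (2021).

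**Poisson comparison.** Comparing Bernoulli sums with binomial or Poisson variables through convex functions is classical; see Hoeffding (1956). Barman et al. (2020, 2021) use the Poisson comparison to obtain the factor $1-\delta_k$, and generalizations of it, for coverage problems. The telescoping identity is the Poisson form of de Moivre's mean deviation formula; see Diaconis and Zabell (1991). We claim none of these devices as new. Our contribution is the short route through them to the hiring theorem.

## 3. Problem Formulation and Preliminaries

An instance consists of integers $1\le k\le T\le n$ and independent values $V_1,\dots,V_n$. The values lie in a finite set $\{r_1,\dots,r_J\}\subset[0,\infty)$, and the probabilities $q_{ij}=\mathbb P(V_i=r_j)$ are given.

A *policy* interviews at most $T$ applicants, one at a time, and learns $V_i$ when it interviews $i$. It hires at most $k$ of the interviewed applicants, and its reward is the sum of their values. Let $\mathsf{OPT}$ be the largest expected reward of any policy.

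A policy is *non-adaptive* if it chooses its interview order before seeing any value. It is *committed* if it hires or permanently rejects each applicant before the next interview. We write $[n]=\{1,\dots,n\}$ and $a^+=\max\{a,0\}$, and we set $0/0=0$.

## 4. ProbeTop-$k$ Problem

Sections 4.1–4.3 recall the relaxation and the algorithm of Epstein and Ma. Section 4.4 gives the analysis. All proofs are in Appendix A.

### 4.1. Linear Program

The variable $y_i$ stands for the probability of interviewing $i$, and $x_{ij}$ for the probability of hiring $i$ with value $r_j$:
$$
\begin{aligned}
\mathsf{LP}=\max\quad&\sum_{i,j}r_jx_{ij}\\
\text{s.t.}\quad&\sum_i y_i\le T,\qquad \sum_{i,j}x_{ij}\le k,\\
&0\le x_{ij}\le q_{ij}y_i,\qquad 0\le y_i\le1\qquad (i\in[n],\ j\in[J]).
\end{aligned}
$$
We call the first two constraints the *budgets*.

**Lemma 1.** *On every instance, $\mathsf{OPT}\le\mathsf{LP}$.*

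**Lemma 2.** *Let $(x,y)$ be an extreme point of the feasible region, and let $F=\{i:0<y_i<1\}$. Then $|F|\le2$ and $\sum_{i\in F}y_i\le1$.*

See Appendices A.1 and A.2 for the proofs.

### 4.2. Dependent Rounding

Given an extreme point, form a random *list* as follows. Include every $i$ with $y_i=1$. Then add at most one member of $F$, choosing $i\in F$ with probability $y_i$. Lemma 2 makes this possible.

Let $Y_i$ indicate that $i$ is listed, so that $\mathbb E[Y_i]=y_i$. The list has at most $\lceil\sum_i y_i\rceil\le T$ members.

### 4.3. Approximation Algorithm

The algorithm $\mathsf{ALG}$ computes an optimal extreme point $(x,y)$ and sets
$$
z_i=\sum_jx_{ij},\qquad v_i=\frac{\sum_jr_jx_{ij}}{z_i}.
$$
Thus $\sum_iz_i\le k$ and $\sum_iv_iz_i=\mathsf{LP}$. Relabel the applicants so that $v_1\ge\dots\ge v_n$, and put $v_{n+1}=0$.

The algorithm draws the list and interviews its members in increasing order of index, stopping once it has made $k$ hires. On observing $V_i=r_j$, it hires $i$ with probability $x_{ij}/(q_{ij}y_i)$. It is non-adaptive and committed, and it runs in polynomial time. Let $R$ denote its expected reward.

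### 4.4. Analysis of $\mathsf{ALG}$

The algorithm would earn exactly $\mathsf{LP}$ if it did not have to stop at $k$ hires. The next lemma bounds the number of hires lost by stopping.

**Lemma 3.** *Let $N$ be a finite sum of independent Bernoulli variables, with $\mu=\mathbb E[N]\le k$. Then $\mathbb E[(N-k)^+]\le\delta_k\mu$. Equivalently, $\mathbb E[\min\{N,k\}]\ge(1-\delta_k)\mu$.*

Appendix A.3 has the proof. Once the members of $F$ are counted together, the lemma applies to every prefix $\{1,\dots,m\}$ of the order. Summing over prefixes gives the main result (Appendix A.4).

**Theorem 1 (Epstein and Ma 2024).** *On every instance,*
$$
R\ \ge\ \Bigl(1-\frac{e^{-k}k^k}{k!}\Bigr)\mathsf{LP}\ \ge\ \Bigl(1-\frac{e^{-k}k^k}{k!}\Bigr)\mathsf{OPT}.
$$

Keeping track of the number of Bernoulli terms gives the following refinement, proved in Appendix A.5. It also shows that the constant in Theorem 1 is best possible against the LP.

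**Proposition 1.** *Let $\delta_{k,T}=\binom Tk(k/T)^k(1-k/T)^{T-k+1}$. On every instance, $R\ge(1-\delta_{k,T})\mathsf{LP}$. For each $k\le T$ there is an instance with $\mathsf{LP}=k$ and $\mathsf{OPT}=(1-\delta_{k,T})k$. Moreover, $\delta_{k,T}\le\delta_k$, and $\delta_{k,T}\to\delta_k$ as $T\to\infty$.*

## 5. Future Directions

The proof uses the fact that all fractional applicants fit into a single interview. With several interacting time budgets, as in Parallel Offering, an extreme point can have many fractional coordinates, and it would be useful to have an equally direct grouping there. Also, Proposition 1 concerns only the LP benchmark. It leaves open how much better non-adaptive committed policies can do when measured against $\mathsf{OPT}$.

## Appendix A. Proofs of Section 4

### A.1. Proof of Lemma 1

Given a policy, set $y_i=\mathbb P(i\text{ is interviewed})$ and $x_{ij}=\mathbb P(i\text{ is hired and }V_i=r_j)$. The decision to interview $i$ is made without seeing $V_i$, so it is independent of $V_i$. Hence $x_{ij}\le q_{ij}y_i$. Both budgets hold on every sample path, and therefore in expectation. So $(x,y)$ is feasible, and its objective value is the policy's expected reward. ∎

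### A.2. Proof of Lemma 2

For each $i\in F$, multiply $y_i,x_{i1},\dots,x_{iJ}$ by a common factor $1+d_i$. For small $d\in\mathbb R^F$, only a tight budget can become violated. Keeping a budget tight is one homogeneous linear equation in $d$. If $|F|$ exceeded the number of tight budgets, these equations would have small solutions $\pm d\ne0$, and $(x,y)$ would be the midpoint of two distinct feasible points.

Hence either $|F|\le1$, or $|F|=2$ and $\sum_iy_i=T$. In the latter case, $\sum_{i\in F}y_i$ is an integer strictly between $0$ and $2$. ∎

### A.3. Proof of Lemma 3

For integers $w,b\ge0$,
$$
(w+b-k)^+\ \ge\ (w-k)^++b\,\mathbf 1\{w\ge k\},\qquad\text{with equality if }b\in\{0,1\}.
$$
Take $b$ to be one summand of $N$ and $w$ to be the sum of the others. By independence, the expectation of the right side depends on that summand only through its mean. So replacing a Bernoulli summand by an independent Poisson variable with the same mean cannot decrease $\mathbb E[(N-k)^+]$.

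Replacing all summands in turn produces a Poisson variable with probabilities $\pi_\ell=e^{-\mu}\mu^\ell/\ell!$. Since $\mu\le k$ and $\ell\pi_\ell=\mu\pi_{\ell-1}$,
$$
\mathbb E[(N-k)^+]\le\sum_{\ell>k}(\ell-k)\pi_\ell\le\sum_{\ell>k}(\ell-\mu)\pi_\ell=\mu\sum_{\ell>k}(\pi_{\ell-1}-\pi_\ell)=\mu\pi_k .
$$
Finally, $\pi_k\le\delta_k$, because $e^{-t}t^k$ is maximized over $t\ge0$ at $t=k$. ∎

### A.4. Proof of Theorem 1

Draw every applicant's value $V_i$ and hiring coin $P_i\in\{0,1\}$ in advance. The pairs $(V_i,P_i)$ are independent of one another and of $Y$, and $y_i\,\mathbb P(V_i=r_j,P_i=1)=x_{ij}$. Consequently, $\mathbb E[Y_iP_i]=z_i$ and $\mathbb E[V_iP_i]=v_i\mathbb E[P_i]$.

Let $H_i$ indicate that $i$ is hired. Then $H_i=C_iP_i$, where $C_i$ indicates that $i$ is interviewed. Since $C_i$ is determined by $Y,P_1,\dots,P_{i-1}$, it is independent of $(V_i,P_i)$. Hence
$$
R=\sum_i\mathbb E[V_iH_i]=\sum_iv_i\,\mathbb E[H_i].\tag{1}
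$$

Fix $m\in[n]$. The number of hires among the first $m$ applicants is $\min\{N_m,k\}$, where
$$
N_m=\sum_{i\le m}Y_iP_i=\sum_{i\le m,\ y_i=1}P_i\ +\ \Bigl(\sum_{i\le m,\ i\in F}Y_iP_i\Bigr).\tag{2}
$$
At most one member of $F$ is listed, so the term in parentheses is $0$ or $1$. It is independent of the coins in the first sum. Thus $N_m$ is a sum of independent Bernoulli variables with mean $\sum_{i\le m}z_i\le k$, and Lemma 3 gives
$$
\sum_{i\le m}\mathbb E[H_i]\ \ge\ (1-\delta_k)\sum_{i\le m}z_i.\tag{3}
$$

Multiply (3) by $v_m-v_{m+1}\ge0$ and sum over $m$. The left side becomes $\sum_iv_i\mathbb E[H_i]$, which is $R$ by (1). The right side becomes $(1-\delta_k)\sum_iv_iz_i=(1-\delta_k)\mathsf{LP}$. Lemma 1 gives the comparison with $\mathsf{OPT}$. ∎

### A.5. Tightness of Guarantee: Proof of Proposition 1

The sum (2) has at most $T$ Bernoulli terms, if we omit the term in parentheses when $F$ is empty. For the guarantee, it therefore suffices to prove Lemma 3 with $\delta_{k,T}$ in place of $\delta_k$ when $N=B_1+\dots+B_T$. Some of the means $b_t=\mathbb E[B_t]$ may be zero.

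Let $p=\mu/T$. If the means are not all equal, we may assume $b_1<p<b_2$. With $W=B_3+\dots+B_T$,
$$
(N-k)^+=(W-k)^++(B_1+B_2)\mathbf 1\{W\ge k\}+B_1B_2\mathbf 1\{W=k-1\}.
$$
Replacing $(b_1,b_2)$ by $(p,\ b_1+b_2-p)$ preserves their sum and raises their product by $(p-b_1)(b_2-p)$. It therefore cannot decrease $\mathbb E[(N-k)^+]$. After fewer than $T$ such steps, all means equal $p$.

The binomial probabilities $\beta_\ell=\binom T\ell p^\ell(1-p)^{T-\ell}$ satisfy
$$
(\ell-\mu)\beta_\ell=p(T-\ell+1)\beta_{\ell-1}-p(T-\ell)\beta_\ell .
$$
Hence
$$
\mathbb E[(N-k)^+]\le\sum_{\ell=k+1}^T(\ell-\mu)\beta_\ell=\mu\Bigl(1-\frac kT\Bigr)\beta_k\le\mu\,\delta_{k,T},\tag{4}
$$
where the last step holds because $\beta_k$ is largest at $p=k/T$. The argument of Appendix A.4 now gives $R\ge(1-\delta_{k,T})\mathsf{LP}$.

For tightness, take $n=T$ applicants whose values are Bernoulli with mean $k/T$. Then $\mathsf{LP}=k$. Both inequalities in (4) are equalities for $N=\sum_iV_i$, so
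$$
\mathsf{OPT}=\mathbb E[\min\{N,k\}]=(1-\delta_{k,T})k.
$$
Lemma 3, applied to this $N$, shows that $\delta_{k,T}\le\delta_k$. Finally, $\binom Tk(k/T)^k\to k^k/k!$ and $(1-k/T)^{T-k+1}\to e^{-k}$ as $T\to\infty$, so $\delta_{k,T}\to\delta_k$. ∎
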